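\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sss}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cpbar}{\overline{\mathbb{CP}}{}^2}

\newcounter{Item}[section]
\renewcommand{\theItem}{\thesection.\arabic{Item}}
\newenvironment{Stmt}[1]{\refstepcounter{Item}\par\vspace{0.4cm}\noindent
{\bf (\theItem)}\ {\sc #1:}\ \it}{\par\vspace{0.4cm}}
\newenvironment{Pf}[1][Proof]{\par\noindent{\sc #1:} }{\quad$\blacksquare$\par\vspace{0.4cm}}

\title{On symplectic forms with the same first Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct closed four-manifolds carrying two symplectic forms which
are homotopic through non-degenerate forms, and so have the same first Chern
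class, but which are not related by deformations and diffeomorphisms. This answers
a question recorded by Smith in 2000. The two forms are negatives of one another,
and they remain inequivalent after taking the product with any closed symplectic
manifold.
\end{abstract}

\section{Introduction}

The subject of this paper is whether the first Chern class separates the
components of the moduli space of symplectic forms on a four-manifold. All
manifolds are closed and connected. Let $\M(X)$ be the quotient of the space of
symplectic forms on $X$ by the full diffeomorphism group. We follow the
terminology of Smith \cite{Smith}.

\begin{Stmt}{Definition}\label{equiv}
Two symplectic forms on $X$ are \emph{equivalent} if one can be joined, by a path
of symplectic forms, to the pullback of the other under a diffeomorphism. They are
\emph{formally homotopic} if they can be joined by a path of non-degenerate
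two-forms.
\end{Stmt}

\noindent No condition is placed on cohomology classes, so the equivalence classes
are the elements of $\pi_0(\M(X))$. Formally homotopic forms have homotopic almost
complex structures. In particular they have the same orientation, Chern classes
and canonical $\mathrm{Spin}^c$ structure.

In dimension six, Ruan \cite{Ruan} found inequivalent forms with the same Chern
classes. In dimension four the first inequivalent forms are due to McMullen and
Taubes \cite{MT}, and further examples were given by LeBrun \cite{LeBrun}, Smith
\cite{Smith} and Vidussi \cite{Vidussi}. Each of these four-dimensional arguments
shows that no diffeomorphism carries one first Chern class to the other. Smith
recorded as open the existence, in dimension four, of inequivalent forms which the
first Chern class does not distinguish; see \cite{Salamon} for a survey of this
and related uniqueness questions. Such forms exist.

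\begin{Stmt}{Theorem}\label{main}
There are infinitely many homotopy types of four-manifolds carrying two symplectic
forms which are formally homotopic and inequivalent.
\end{Stmt}

\noindent The manifolds are torus bundles over the torus, the forms are $\omega$
and $-\omega$, and $c_1=0$. Blowing up gives inequivalent forms with the same
orientation and the same non-zero first Chern class (\ref{blowup}). Some authors
identify a form with its negative, which Definition (\ref{equiv}) does not. For
that convention we give in (\ref{genustwo}) another pair with equal first Chern
classes, inequivalent even up to sign; these two forms induce opposite
orientations.

The proofs are elementary, and they do not reach the harder versions of the
question. We obtain no simply connected example, no cohomologous pair, and no pair
which has the same orientation and is also inequivalent up to sign. Proposition
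(\ref{limits}) indicates the limits of the method. We now describe the background.

\vspace{0.2cm}

\noindent $\bullet$ \textbf{Moduli spaces of symplectic forms:}
Our examples have $b_+=1$. In this range Li and Liu \cite{LiLiu} proved that the
symplectic canonical class is unique up to sign and diffeomorphism. It is also a
standard observation that, when $b_+=1$, no path of symplectic forms joins $\omega$
to $-\omega$, because the cone of classes of positive square has two components.
What has to be arranged is that no diffeomorphism exchanges the components,
although $c_1$ vanishes and so prefers neither. The analogous idea in complex
geometry, of separating a surface from its conjugate by means of the fundamental
group, is due to Kharlamov and Kulikov \cite{KK} and Catanese \cite{Catanese}; in
their examples conjugation changes $c_1$.

If one does not divide by diffeomorphisms, much more is now known. Lin, Wu, Xie and
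Zhang \cite{LWXZ} found infinitely many non-isotopic cohomologous forms on
irrational ruled surfaces, and Lou and Zhang \cite{LZ} did the same on $\T^4$.
Those forms are pullbacks of a single form, and so define a single point of
$\M(X)$.

\vspace{0.2cm}

\noindent $\bullet$ \textbf{Donaldson's Conjecture:}
Donaldson proposed that two homeomorphic symplectic four-manifolds should be
diffeomorphic exactly when their products with $\sss^2$ are equivalent
\cite{MS,Smith}. Smith showed that $\sss^2$ cannot be replaced here by a manifold
whose first Chern class is divisible by some $n>2$. Hirschi and Wang \cite{HW} then
gave counterexamples for $\sss^2$ itself, using forms on one four-manifold whose
first Chern classes lie in different orbits of the diffeomorphism group. One might
try to repair the statement by requiring the diffeomorphism to match the first
Chern classes, or even the homotopy classes of almost complex structures. Without
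simple connectivity this fails, whichever second factor is used.

\begin{Stmt}{Corollary}\label{products}
The forms $\omega,\omega'$ in (\ref{main}) can be chosen so that, for every
symplectic manifold $(Z,\sigma)$, the forms $\omega\oplus\sigma$ and
$\omega'\oplus\sigma$ on $X\times Z$ are formally homotopic and inequivalent.
\end{Stmt}

\noindent Both statements come from the following criterion. Let $A\in\SL_2(\Z)$
have trace greater than $2$. Let $X_A$ be the product of a circle with the mapping
torus of $A$ acting on $\T^2=\R^2/\Z^2$. Explicitly, $X_A$ is the quotient of
$\T^2\times\R^2$, with coordinates $v=(x,y)$ and $(s,t)$, by the maps
$$\tau(v,s,t)=(Av,\,s+1,\,t),\qquad (v,s,t)\mapsto(v,\,s,\,t+1).$$
It carries the familiar symplectic form $\omega_A=dx\wedge dy+ds\wedge dt$; compare
\cite{Thurston,Geiges}. Call $A$ \emph{chiral} if there is no $B\in\GL_2(\Z)$ with
$$\det B=-1\qquad\text{and}\qquad BAB^{-1}\in\{A,A^{-1}\}.$$

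\begin{Stmt}{Theorem}\label{criterion}
Let $A\in\SL_2(\Z)$ have trace greater than $2$. The forms $\omega_A$ and
$-\omega_A$ are formally homotopic and have $c_1=0$. For any symplectic manifold
$(Z,\sigma)$, possibly a point, the forms $\omega_A\oplus\sigma$ and
$(-\omega_A)\oplus\sigma$ on $X_A\times Z$ are inequivalent if and only if $A$ is
chiral.
\end{Stmt}

\begin{Stmt}{Corollary}\label{explicit}
For $n\geq3$ the matrix
$$A_n=\begin{pmatrix}3&3n+1\\5&5n+2\end{pmatrix}$$
is chiral, so $\pm\omega_{A_n}$ lie in different components of $\M(X_{A_n})$. The
torsion subgroup of $H_1(X_{A_n};\Z)$ has order $5n+3$.
\end{Stmt}

\noindent Together these imply (\ref{main}) and (\ref{products}). We prove
(\ref{criterion}) in Section 2 and (\ref{explicit}) in Section 3.

\section{Torus bundles over the torus}

Fix $A$ and write $X=X_A$ and $\omega=\omega_A$. Let $F$ denote a fibre of the
projection $(s,t):X\to\T^2$, oriented by $dx\wedge dy$, and also its homology
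class. We begin with the formal homotopy.

\begin{Stmt}{Lemma}\label{formal}
The forms $\omega$ and $-\omega$ are formally homotopic, and $c_1(X,\omega)=0$ in
$H^2(X;\Z)$.
\end{Stmt}

\begin{Pf}
The eigenvalues of $A$ are $\lambda^{\pm1}$ for some $\lambda>1$. Choose linear
coordinates $p,q$ on $\R^2$ with $p\circ A=\lambda p$, $q\circ A=\lambda^{-1}q$ and
$dp\wedge dq=dx\wedge dy$. The one-forms $\alpha=\lambda^{-s}dp$ and
$\beta=\lambda^{s}dq$ descend to $X$, and
$$\omega=\alpha\wedge\beta+ds\wedge dt.$$
Thus $(TX,\omega)$ is a trivial symplectic vector bundle. Put
$\eta=\alpha\wedge ds+dt\wedge\beta$. Then $\eta^2=\omega^2$ and
$\omega\wedge\eta=0$. Hence $(\cos\theta)\,\omega+(\sin\theta)\,\eta$ has square
$\omega^2$ for every $\theta$, and $0\leq\theta\leq\pi$ gives the homotopy.
\end{Pf}

\noindent Next we record the topology of $X$. It is aspherical, with fundamental
group $(\Lambda\rtimes_A\Z)\times\Z$, where $\Lambda=\pi_1(F)=\Z^2$ and $\tau$ acts
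on $\Lambda$ by $A$. Therefore
$$H_1(X;\Z)=\Z^2\oplus\mathrm{coker}(A-I),\qquad
|\mathrm{coker}(A-I)|=\tr A-2.$$
In particular $\Lambda$ is the kernel of $\pi_1(X)\to H_1(X;\R)$, and every real
cohomology class of degree one restricts to zero on $F$.

Let $u=[dx\wedge dy]$. Since $A-I$ is invertible over $\R$, the Wang sequence shows
that $H^*(X;\R)$ is a free module over the cohomology of the base torus, with basis
$1,u$. Clearly $u^2=0$ and $u(F)=1$. The section $\{v=0\}$ meets $F$ transversely in
one point, so $F$ is primitive in $H_2(X;\Z)$ modulo torsion.

The next lemma says that a chiral monodromy determines an orientation of the fibre.

\begin{Stmt}{Lemma}\label{fibre}
If $A$ is chiral, no continuous map $h:X\to X$ satisfies $h_*F=-F$ in $H_2(X;\R)$.
\end{Stmt}

\begin{Pf}
After a homotopy, $h$ fixes a base point. By the description of $\Lambda$ as a
kernel, $h_*$ maps $\Lambda$ to itself, by some integer matrix $B$. As $X$ is
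aspherical, $h|_F$ is homotopic to the linear map $B:F\to F\subset X$. So
$h_*F=(\det B)F$.

The element $h_*\tau$ acts on $\Lambda$ by conjugation as $A^k$ for some $k\in\Z$.
Applying $h_*$ to the relations $\tau w\tau^{-1}=Aw$, $w\in\Lambda$, gives
$BA=A^kB$. If $\det B=-1$ then $BAB^{-1}=A^k$, and comparing eigenvalues gives
$k=\pm1$. This contradicts chirality.
\end{Pf}

\noindent This already settles the four-dimensional case. The square of a class
$a\in H^2(X;\R)$ is a multiple of $a(F)$, so the area of $F$ cannot change sign
along a path of symplectic forms. The lemma and its proof show that a
diffeomorphism cannot change that sign either. On a product $X\times Z$, however, a
diffeomorphism may move $F$ to a different class, for instance when $Z=X$. We
therefore keep track of the whole orbit of $F$.

\vspace{0.2cm}

\begin{Pf}[Proof of (\ref{criterion})]
The first assertion is (\ref{formal}). Suppose that $A$ is not chiral, say
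$BAB^{-1}=A^{\epsilon}$ with $\det B=-1$ and $\epsilon=\pm1$. The map
$$(v,s,t)\mapsto(Bv,\,\epsilon s,\,-\epsilon t)$$
conjugates $\tau$ to $\tau^{\epsilon}$, descends to a diffeomorphism of $X$, and
pulls $\omega$ back to $-\omega$. So the two product forms are equivalent.

Now suppose that $A$ is chiral. Put $W=X\times Z$, of dimension $2m$, and regard $F$
as lying in $X\times\{z_0\}$. By the K\"unneth formula each $a\in H^2(W;\R)$ can be
written uniquely as $a=\xi u+b$, where $\xi=a(F)$ and $b$ is pulled back from
$\T^2\times Z$. We have $u^2=0$, and $b^m=0$ for reasons of dimension. So the volume
polynomial of $W$ factorises:
$$V(a):=\langle a^m,[W]\rangle=\xi\,Q(b),\qquad
Q(b)=m\,\langle b^{m-1},[\T^2\times Z]\rangle .$$
It is not the zero polynomial, since $W$ is symplectic.

Let $\mathcal O\subset H_2(W;\R)$ be the orbit of $F$ under all diffeomorphisms of
$W$, and view its elements as linear functions on $H^2(W;\R)$. Diffeomorphisms
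preserve $V$ up to sign, so every element of $\mathcal O$ divides $V$. These
elements are primitive integral classes, so two proportional ones agree up to sign.
Hence $\mathcal O$ is finite. For a symplectic form $\Omega$ on $W$ define
$$N(\Omega)=\#\{C\in\mathcal O:\ [\Omega](C)>0\}.$$
Since $V([\Omega])\neq0$, none of the numbers $[\Omega](C)$ vanishes. Thus $N$ is
constant along paths of symplectic forms. It is unchanged by diffeomorphisms, which
permute $\mathcal O$. So $N$ is an invariant of the equivalence class.

We claim that the pullback of $[\omega]=u+[ds\wedge dt]$ to $W$ vanishes on every
$C\in\mathcal O$ other than $F$. Write $C=\phi_*F$. The degree one class
$\phi^*[ds]$ restricts to zero on the torus $F$, so $[ds\wedge dt](C)=0$. Suppose
that $u(C)\neq0$. Then the linear function $C$ involves the variable $\xi$, and so
does not divide $Q(b)$. It must therefore be proportional to $\xi$, which gives
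$C=\pm F$. Apply (\ref{fibre}) to the composite
$$X=X\times\{z_0\}\ \hookrightarrow\ W\ \stackrel{\phi}{\longrightarrow}\ W\
\longrightarrow\ X.$$
This excludes $C=-F$ and proves the claim.

The forms $\omega\oplus\sigma$ and $(-\omega)\oplus\sigma$ therefore take the same
value on each element of $\mathcal O\setminus\{F\}$, while on $F$ they take the
values $1$ and $-1$. It follows that
$$N(\omega\oplus\sigma)=N((-\omega)\oplus\sigma)+1,$$
and the forms are inequivalent.
\end{Pf}

\section{Inequivalent symplectic forms}

It remains to find chiral matrices. The symmetries of hyperbolic conjugacy classes
in the modular group belong to the classical theory of indefinite binary quadratic
forms; see \cite{Sarnak}. We derive the little that we need directly. Put
$$L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
R=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
By a \emph{word} we mean a string of the letters $L$ and $R$ in which both occur.
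The corresponding product of matrices has trace greater than $2$. For a word $w$,
let $\overline w$ be the word with the two letters interchanged, and let $w^r$ be
the word read backwards.

\begin{Stmt}{Lemma}\label{words}
Let $A$ be the matrix of a word $w$, and suppose that $BAB^{-1}=A^\epsilon$ with
$B\in\GL_2(\Z)$. If $(\det B,\epsilon)$ equals $(-1,1)$, $(-1,-1)$ or $(1,-1)$, then
$w$ is a cyclic permutation of $\overline w$, $w^r$ or $\overline{w}^{\,r}$
respectively.
\end{Stmt}

\begin{Pf}
Set
$$J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
D=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
U=\begin{pmatrix}0&1\\-1&-1\end{pmatrix}.$$
Conjugation by $J$ interchanges $L$ and $R$, and conjugation by $D$ inverts each of
them. So $JAJ$, $DA^{-1}D$ and $JDA^{-1}DJ$ are the matrices of $\overline w$, $w^r$
and $\overline w^{\,r}$. In the three cases $A$ is conjugated to these matrices by
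$JB$, $DB$ and $JDB$ respectively, and the conjugating matrix has determinant one.

The group $\mathrm{PSL}_2(\Z)$ is the free product of the cyclic groups of orders
two and three generated by $S$ and $U$. In this group $R=SU$ and $L=SU^{-1}$, so
every word is a cyclically reduced element of length at least four. Two such
elements of a free product are conjugate only if they differ by a cyclic
permutation \cite[Theorem IV.1.4]{LS}. Since both begin with $S$, this is a cyclic
permutation of the letters $L$ and $R$.
\end{Pf}

\begin{Stmt}{Proposition}\label{asymmetric}
Let $n\geq3$. If $B\in\GL_2(\Z)$ and $BA_nB^{-1}=A_n^\epsilon$ with $\epsilon=\pm1$,
then $\det B=\epsilon=1$.
\end{Stmt}

\begin{Pf}
Multiplying out shows that $A_n$ is the matrix of $w=LRL^2R^n$. The letter $L$
occurs three times in $w$, and $n+1\geq4$ times in each of $\overline w$ and
$\overline w^{\,r}$. Read cyclically, both $w$ and $w^r=R^nL^2RL$ have exactly one
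isolated letter $L$. It is followed by a single $R$ in $w$, and by a block of $n$
letters $R$ in $w^r$. So all three cases of (\ref{words}) are excluded.
\end{Pf}

\noindent Since $\tr A_n-2=5n+3$, this proves (\ref{explicit}), and with it
(\ref{main}) and (\ref{products}).

Chirality is in fact the typical behaviour. A word of length $\ell$ which is a
cyclic permutation of its reverse is invariant under one of the $\ell$ reflections
of $\Z/\ell$, each of which has at most $\ell/2+1$ orbits. A word which is a cyclic
permutation of $\overline w$ is determined by a non-trivial rotation of $\Z/\ell$
and by one letter in each of its at most $\ell/2$ orbits. So at most
$3\ell\,2^{\ell/2}$ of the $2^\ell-2$ words of length $\ell$ fail to be chiral.

\vspace{0.2cm}

\noindent The common first Chern class need not vanish.

\begin{Stmt}{Proposition}\label{blowup}
If $A$ is chiral and $k\geq1$, then $\widehat X=X_A\,\#\,k\cpbar$ carries two
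inequivalent symplectic forms with the same orientation and the same non-zero first
Chern class.
\end{Stmt}

\begin{Pf}
Choose $k$ disjoint Darboux balls of one small radius for $\omega_A$, and likewise
for $-\omega_A$. The two forms induce the same orientation. By the disc theorem, we
may pull back the second form by a diffeomorphism isotopic to the identity so that
the two systems of parametrised balls coincide. Blowing up gives forms
$\widehat\omega_\pm$ on the same oriented manifold $\widehat X$, with the same
oriented exceptional spheres $E_1,\dots,E_k$. Both first Chern classes are
Poincar\'e dual to $-\sum E_i$, and $[\widehat\omega_\pm](F)=\pm1$.

Let $\phi$ be a diffeomorphism of $\widehat X$. It preserves orientation, as the
signature is $-k\neq0$. It induces an automorphism of
$\pi_1(\widehat X)=\pi_1(X_A)$, and the proof of (\ref{fibre}) shows that this acts
on $\Lambda$ with determinant one. Collapsing $\widehat X$ onto the aspherical
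manifold $X_A$, we see that $\phi_*F=F+\sum m_iE_i$ for some integers $m_i$. Since
$F^2=0$, all the $m_i$ vanish, and $\phi$ fixes $F$.

Finally, $b_+(\widehat X)=1$ and $F$ is a non-zero class of square zero, so no class
of positive square vanishes on $F$. The sign of the area of $F$ is therefore
constant on the equivalence class of each of $\widehat\omega_\pm$.
\end{Pf}

\noindent The same matrices give forms which stay inequivalent when a change of sign
is allowed.

\begin{Stmt}{Proposition}\label{genustwo}
There is a genus two surface bundle $Y$ over $\T^2$ with symplectic forms
$\omega_+,\omega_-$, inducing opposite orientations, such that
$c_1(Y,\omega_+)=c_1(Y,\omega_-)$ has infinite order and $\omega_+$ is equivalent to
neither $\omega_-$ nor $-\omega_-$.
\end{Stmt}

\begin{Pf}
Split a genus two surface $\Sigma$ into two one-holed tori, giving
$H_1(\Sigma;\Z)=V_1\oplus V_2$. Using products of area-preserving Dehn twists, choose
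a diffeomorphism supported in the first which acts on $V_1$ by $A_3$, and one
supported in the second which acts on $V_2$ by $A_4$. They commute, so they define a
flat bundle $Y=(\Sigma\times\R^2)/\Z^2$ with homological monodromy
$\rho(i,j)=A_3^i\oplus A_4^j$. The area form of $\Sigma$ descends to a closed form
$\mu$ on $Y$. Put $\omega_\pm=\mu\pm ds\wedge dt$.

For both forms $TY$ splits symplectically into the vertical bundle, oriented by
$\mu$, and a trivial horizontal bundle. So both first Chern classes equal the
vertical Euler class, which takes the value $-2$ on $[\Sigma]$. The forms
$\pm\omega_-$ induce the orientation opposite to that of $\omega_+$. It therefore
suffices to show that every diffeomorphism $\phi$ of $Y$ preserves orientation.

The coinvariants of $\rho$ are finite, so $\pi_1(\Sigma)$ is the kernel of
$\pi_1(Y)\to H_1(Y;\R)$ and is preserved by $\phi_*$. We obtain automorphisms $B$ of
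$H_1(\Sigma;\Z)$ and $g$ of $\pi_1(\T^2)=\Z^2$ with $B\rho(e)B^{-1}=\rho(ge)$ for
all $e\in\Z^2$. The primitive vectors $e$ for which $\rho(e)$ has a non-zero fixed
vector are $(\pm1,0)$ and $(0,\pm1)$, and the trace of $\rho(e)$ distinguishes the
two types. So $g$ is diagonal, and $B$ preserves the fixed lattices $V_2$ and $V_1$.
By (\ref{asymmetric}), $g$ is the identity and $B$ has determinant one on each
$V_i$.

Thus $B$ preserves the intersection form, and since $Y$ is aspherical,
$\phi_*[\Sigma]=[\Sigma]$. Because $g$ is the identity, $\phi^*$ also fixes
$[ds\wedge dt]$, which is the Poincar\'e dual of $[\Sigma]\neq0$. Hence $\phi$ has
degree one.
\end{Pf}

\noindent The pairs in (\ref{main}) are separated by the two components of the
positive cone. We close by showing that, for minimal manifolds, this mechanism
essentially requires $c_1$ to be torsion and cannot give simply connected examples.

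\begin{Stmt}{Proposition}\label{limits}
Let $\omega,\omega'$ be symplectic forms on a four-manifold $X$ with the same
orientation and first Chern class. Suppose that $(X,\omega)$ and $(X,\omega')$ are
minimal and neither rational nor ruled. If $[\omega]$ and $[\omega']$ lie in
different components of $\{a\in H^2(X;\R):a^2>0\}$, then $b_+=1$, the class $c_1$ is
torsion, and $X$ is not simply connected.
\end{Stmt}

\begin{Pf}
The positive cone is connected when $b_+>1$, so $b_+=1$. By theorems of Liu
\cite{Liu}, the canonical class $K=-c_1$ of a minimal symplectic four-manifold which
is neither rational nor ruled has non-negative square and pairs non-negatively with
the symplectic class. Thus $K^2\geq0$, $K\cdot[\omega]\geq0$ and
$K\cdot[\omega']\geq0$. In a Lorentzian vector space, a non-zero vector of
non-negative square pairs strictly positively with one component of the positive
cone and strictly negatively with the other. So $K$ vanishes in real cohomology.

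If $X$ were simply connected then $c_1=0$ and $X$ would be spin. The identity
$c_1^2=2\chi+3\,\mathrm{sign}=9-b_-$ would then give signature $-8$, contradicting
Rokhlin's theorem.
\end{Pf}

\end{document}
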